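\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sp}{Sp}

\title{Faber's Class and a B\'ezout Theorem for the Torelli Map}
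\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed subvariety of $\M_g$ and a closed subvariety of $\A_g$ meet under the Torelli map whenever their codimensions add up to at most $g-2$. In particular, every subvariety of $\A_g$ of codimension at most $g-2$ contains the Jacobian of a smooth curve. The bound is sharp in every genus. We prove a similar statement for Prym varieties. Both follow from a positive formula for the intersection of the two subvarieties with Faber's class $\lambda_g\lambda_{g-1}$.
\end{abstract}

\section{Introduction}

We work over $\CC$, and a subvariety is always closed, irreducible and non-empty. Let $\M_g$, $g\geq 2$, be the moduli space of smooth curves, let $\A_g$ be the moduli space of principally polarized abelian varieties, and let $J\colon \M_g\to\A_g$ be the Torelli map.

The space $\M_g$ has dimension $3g-3$ and is not complete. Its tautological ring $R^*(\M_g)$, generated by the $\kappa$-classes, vanishes above degree $g-2$ and is one-dimensional in that degree \cite{Faber97,Looijenga}. Faber proposed that this ring behaves like the algebraic cohomology of a smooth projective variety of dimension $g-2$ \cite{Faber99}. His formula for the intersection numbers in top degree is now a theorem; see \cite{GKLS} for an account of its proofs and an approach via the half-spin relations, completed in \cite{GZ}. On the other hand, Pixton recently showed that the expected Poincar\'e duality fails for $g=25$ \cite{Pixton}.

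It is therefore natural to ask which properties of a projective variety of dimension $g-2$ the space $\M_g$ really has. In this paper we establish one that concerns arbitrary subvarieties and can be stated without tautological classes: up to total codimension $g-2$, intersections with subvarieties of $\A_g$ cannot escape to the boundary.

\subsection{Faber's class}

Let $\E$ be the Hodge bundle on $\Mbar_g$ and let $\lambda_i=c_i(\E)$. The class $\lambda_g\lambda_{g-1}$ pulls back to zero under every gluing map \cite{Faber99}. We call it \emph{Faber's class}. A class of complex degree $g-2$ on $\M_g$ that extends to $\Mbar_g$ can be integrated against it, and the result does not depend on the extension.

Faber's class is usually studied through the values of such integrals. We use instead its Chern form for the Hodge metric. At a curve $C$, this form is an average over the pencils $\Pi\subset H^0(K_C)$ of forms attached to the subspaces
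\begin{equation}\label{eq:pencil}
\Pi\cdot H^0(K_C)\subset H^0(K_C^2).
\end{equation}
If $C$ is not hyperelliptic, these subspaces include $H^0(K_C^2(-D))$ for a general effective divisor $D$ of degree $g-2$. Questions of positivity thus become interpolation problems at $g-2$ general points of $C$.

\subsection{A B\'ezout theorem for the Torelli map}

Denote by $\M_g[\ell]$ and $\A_g[\ell]$ the moduli spaces with a symplectic level $\ell$ structure, so that $\ell=1$ gives $\M_g$ and $\A_g$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $g\geq 2$ and $\ell\geq 1$. Let $Y\subset\M_g[\ell]$ and $X\subset\A_g[\ell]$ be subvarieties with
\[
\codim Y+\codim X\leq g-2 .
\]
Then $J(Y)\cap X\neq\varnothing$.
\end{Theorem}

Nothing is assumed about the singularities of $X$ and $Y$, their cohomology classes, or their behaviour at the boundary. The image of $\A_1\times\A_{g-1}$ in $\A_g$ has codimension $g-1$. It contains no Jacobian of a smooth curve, since the theta divisor of such a Jacobian is irreducible. We obtain the following statement on the Schottky locus.

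\begin{Corollary}\label{cor:schottky}
For every $g\geq2$, the smallest codimension of a subvariety of $\A_g$ that contains no Jacobian of a smooth curve is exactly $g-1$.
\end{Corollary}

The method also applies to the Prym map $P\colon\mathcal{R}_g\to\A_{g-1}$, where $\mathcal{R}_g$ parametrizes connected \'etale double covers of smooth curves of genus $g$.

\begin{Theorem}\label{thm:prym}
Let $g\geq3$. Let $Y\subset\mathcal{R}_g$ and $X\subset\A_{g-1}$ be subvarieties with $\codim X\leq g-3$ and $\codim Y+\codim X\leq g-2$. Then $P(Y)\cap X\neq\varnothing$.
\end{Theorem}

The closest earlier result is Faber's non-vanishing theorem \cite{Faber97,Faber99}. A non-zero tautological class on $\M_g$ forces a cycle on $\A_g$ that pulls back to it to meet the Torelli locus. This applies to loci whose class one can compute, but not to an arbitrary $X$ or $Y$. Colombo--Pirola \cite{CP} and Izadi \cite{Izadi} used multiplication maps like \eqref{eq:pencil} to find non-simple Jacobians in subvarieties of small codimension; there $X$ runs through infinitely many special subvarieties, whereas here it is fixed and arbitrary.

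Several ideas in the proof come from other work. The positivity of the Chern forms of $\E$ was exploited by Keel and Sadun in their study of complete subvarieties of $\A_g$ \cite{KS}. That cycles of small codimension in a Shimura variety are cohomologous to invariant forms is a well-known consequence of the work of Vogan and Zuckerman \cite{VZ}, cf.\ \cite{Venkataramana} and Ta\"ibi's appendix to \cite{HT}. We extract the coefficients of such a class with the help of $\lambda_g$, as in the tautological projection of Canning--Molcho--Oprea--Pandharipande \cite{CMOP}. The overall plan imitates Kleiman's positivity on compact homogeneous spaces \cite{Kleiman}.

Theorem~\ref{thm:main} suggests a B\'ezout theorem for two arbitrary subvarieties of $\M_g$. We obtain this only up to total codimension $(g-1)/3$, and leave the rest as Question~\ref{q:bezout}.

\subsection{Organization of the paper}

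In Section~\ref{sec:forms}, we define the Schubert forms on the Siegel space and collect the known results that we use. In Section~\ref{sec:positivity}, we prove that their products with Faber's class are strictly positive on every subvariety of $\M_g$ of the appropriate dimension. In Section~\ref{sec:cycles}, we show that a subvariety of $\A_g$ of small codimension is cohomologous to a non-negative combination of Schubert forms. In Section~\ref{sec:formula}, we derive the intersection formula and its consequences. Appendix~\ref{app} contains the representation-theoretic estimate needed in Section~\ref{sec:cycles}.

\section{Definition of Schubert forms}\label{sec:forms}

Let $\mathfrak{H}_h$ be the Siegel space of genus $h$, and let $\F$ be its Hodge bundle with the Hodge metric. The cotangent bundle of $\mathfrak{H}_h$ is $\Sym^2\F$. Let $V$ be a fibre of $\F$.

Denote by $\mathcal{S}_h$ the set of strict partitions $\nu=(\nu_1>\dots>\nu_r>0)$ with $\nu_1\leq h$, including the empty one. Write $\nu^\vee$ for the strict partition whose parts form the complement of the parts of $\nu$ in $\{1,\dots,h\}$, and put $\delta=(h,h-1,\dots,1)$. The shifted diagram of $\nu$ is
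\[
\Delta(\nu)\coloneqq\{(i,j) : 1\leq i\leq r,\ i\leq j\leq i+\nu_i-1\}.
\]

\begin{Definition}\label{def:forms}
For $v=(v_1,\dots,v_h)\in V^h$ and $\nu\in\mathcal{S}_h$, set
\[
e_\nu(v)\coloneqq\bigwedge_{(i,j)\in\Delta(\nu)}v_iv_j\ \in\ \textstyle\bigwedge^{|\nu|}\Sym^2V .
\]
The \emph{Schubert form} $\omega_\nu$ is the $\Sp_{2h}(\RR)$-invariant form on $\mathfrak{H}_h$ given at each point by
\begin{equation}\label{eq:omega}
\omega_\nu\coloneqq b_\nu\,(\sqrt{-1})^{|\nu|^2}\int e_\nu(v)\wedge\overline{e_\nu(v)}\,dv .
\end{equation}
The integral is over the unitary bases of $V$, with the Haar measure, and the constant $b_\nu>0$ is fixed in Proposition~\ref{prop:schubert}.
\end{Definition}

\begin{Remark}\label{rem:flag}
The diagram $\Delta(\nu)$ is closed under decreasing the indices. Hence, for a basis $v$, the line spanned by $e_\nu(v)$ depends only on the flag defined by $v$. In particular, $v$ can be made unitary without changing this line.
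\end{Remark}

\begin{Proposition}\label{prop:schubert}
The constants $b_\nu>0$ can be chosen so that the following holds.
\begin{enumerate}
\item[$i)$] The forms $\omega_\nu$, $\nu\in\mathcal{S}_h$, are a basis of the ring of invariant forms on $\mathfrak{H}_h$. The form $\omega_{(k)}$ is the $k$-th Chern form of $\F$, and the Chern forms generate this ring.
\item[$ii)$] If $\nu_1<h$, then $\omega_{(h)}\wedge\omega_\nu=\omega_{(h,\nu)}$.
\item[$iii)$] If $|\mu|+|\nu|=|\delta|$, then $\omega_\mu\wedge\omega_\nu$ equals $\omega_\delta$ for $\nu=\mu^\vee$ and is zero otherwise.
\item[$iv)$] If $\nu\neq\delta$, then $\omega_{(1)}\wedge\omega_\nu$ is a non-zero combination of Schubert forms with non-negative coefficients.
\end{enumerate}
\end{Proposition}

\begin{proof}
This is classical. The compact dual of $\mathfrak{H}_h$ is the Lagrangian Grassmannian $LG_h$. Evaluation at a common base point identifies the invariant forms on $\mathfrak{H}_h$ with those on $LG_h$, and hence with $H^*(LG_h,\CC)$. By Kostant's theorem \cite{Kostant}, the form \eqref{eq:omega} corresponds to a positive multiple of the Schubert class $\sigma_\nu$; we choose $b_\nu$ so that it corresponds to $\sigma_\nu$. The curvature of $\F$ is opposite to that of the tautological subbundle $S$ on $LG_h$, so its $k$-th Chern form corresponds to $c_k(S^\vee)=\sigma_{(k)}$. The assertions now follow from the duality of Schubert classes and the Pieri rule on $LG_h$ \cite{HB}.
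\end{proof}

For each $\nu$ we fix a homogeneous polynomial $Q_\nu(c_1,\dots,c_h)$ whose value on the Chern forms of $\F$ is $\omega_\nu$. By $(ii)$, we can and do take $Q_\nu$ divisible by $c_h$ whenever $\nu_1=h$.

We need two results that relate integrals on an open variety to intersection numbers. In both, $\overline{B}$ is a smooth projective variety and $B\subset\overline{B}$ is the complement of a simple normal crossing divisor.

\begin{Proposition}[{Koll\'ar \cite[Section 5]{Kollar}}]\label{prop:kollar}
Consider a polarized variation of Hodge structure on $B$ with unipotent local monodromy. Any polynomial of degree $\dim B$ in the Chern forms of the graded pieces of its Hodge filtration is absolutely integrable over $B$. The integral equals the same polynomial in the Chern classes of their canonical extensions, evaluated on $\overline{B}$.
\end{Proposition}

This covers polynomials in the Chern forms of the Hodge bundles of two abelian schemes at once. Indeed, if $H_1$, $H_2$ are their variations of weight one and $T$ is a constant Hodge structure of rank two and type $(4,0)+(0,4)$, then both Hodge bundles are graded pieces of $H_1(-2)\oplus(H_2\otimes T)$. Canonical extensions commute with pullback when the monodromy is unipotent. After resolving singularities, the proposition therefore applies also to integrals over subvarieties of $B$. We denote a Hodge bundle and its canonical extension by the same letter.

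\begin{Lemma}\label{lem:deligne}
Let $\beta,\gamma\in H^*(\overline{B},\CC)$. If $\beta$ restricts to zero on $B$, and $\gamma$ restricts to zero on each component of $\overline{B}\setminus B$, then $\beta\gamma=0$.
\end{Lemma}

\begin{proof}
By \cite[Corollaire 8.2.8]{Deligne}, $\beta$ is a sum of pushforwards from the boundary components. Apply the projection formula.
\end{proof}

\section{Positivity of Faber's class from pencils of differentials}\label{sec:positivity}

In this section, we treat the Torelli and Prym maps together. Fix $\ell\geq3$. By a \emph{period map} we mean a morphism $f\colon M\to A\coloneqq\A_h[\ell]$ of one of two kinds:
\begin{itemize}
\item $M=\M_g[\ell]$, $h=g$, and $f$ is the Torelli map;
\item $g\geq3$, $h=g-1$, $M$ is a connected finite \'etale cover of $\M_g[\ell]$ that carries a non-trivial $2$-torsion line bundle $\eta$ on each curve and a level $\ell$ structure on the associated Prym variety, and $f$ is the Prym map.
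\end{itemize}
The varieties $M$ and $A$ are smooth and quasi-projective. At a point with underlying curve $C$, the cotangent space of $M$ is $H^0(K_C^2)$. The fibre of $f^*\F$ is $H^0(L)$, where $L=K_C$ or $L=K_C\otimes\eta$, respectively. In both cases $L^2\cong K_C^2$, and the codifferential of $f$ is, up to a non-zero scalar, the multiplication map $\Sym^2H^0(L)\to H^0(K_C^2)$; see \cite{Beauville} for the Prym case.

Let $\Phi$ be the product of the $g$-th and $(g-1)$-st Chern forms of $\E$ on $M$. By Proposition~\ref{prop:schubert}, it is the pullback of $\omega_{(g,g-1)}$ under the Torelli map.

\begin{Proposition}\label{prop:positive}
Let $f\colon M\to A$ be a period map and let $Y\subset M$ be a subvariety of codimension $a\leq g-2$. For every strict partition $\mu$ of $g-2-a$, we have
\[
\int_Y\Phi\wedge f^*\omega_\mu>0 .
\]
\end{Proposition}

The proof rests on the following lemma. It is essential that the subspace $N$ is arbitrary, since it will be the conormal space of $Y$.

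\begin{Lemma}\label{lem:interpolation}
Let $C$ be a non-hyperelliptic curve of genus $g\geq3$, let $L$ be as above, and let $N\subset H^0(K_C^2)$ be a subspace of dimension $a\leq g-2$. Let $\mu$ be a strict partition of $g-2-a$. Then there are a two-dimensional subspace $\Pi\subset H^0(K_C)$ and a basis $w_1,\dots,w_h$ of $H^0(L)$ such that
\begin{equation}\label{eq:span}
H^0(K_C^2)=N+\Pi\cdot H^0(K_C)+\big\langle w_iw_j : (i,j)\in\Delta(\mu)\big\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
Take general points $x_1,\dots,x_{g-2}\in C$ and put $D=x_1+\dots+x_{g-2}$. Trivialize $L$ at these points; this also trivializes $K_C^2$ there. Since $m$ general points impose independent conditions on any space of sections of dimension at least $m$, the following holds:
\begin{itemize}
\item $\Pi\coloneqq H^0(K_C(-D))$ has dimension two, and so $h^0(\mathcal{O}_C(D))=1$;
\item evaluation at $x_1,\dots,x_{g-2}$ maps $H^0(L)$ onto $\CC^{g-2}$;
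\item evaluation at $x_1,\dots,x_a$ maps $N$ isomorphically onto $\CC^a$.
\end{itemize}
By the general position theorem for the canonical curve \cite[Chapter III]{ACGH}, the pencil $|K_C(-D)|$ has no base points. The base point free pencil trick then gives an exact sequence
\[
0\to H^0(\mathcal{O}_C(D))\to\Pi\otimes H^0(K_C)\to H^0(K_C^2(-D)).
\]
The image of the last map has dimension $2g-1$. As $K_C^2(-D)$ has degree $3g-2$, its space of sections also has dimension $2g-1$. Hence $\Pi\cdot H^0(K_C)=H^0(K_C^2(-D))$, and evaluation at the points of $D$ gives an isomorphism
\begin{equation}\label{eq:quotient}
H^0(K_C^2)\big/\,\Pi\cdot H^0(K_C)\ \cong\ \CC^{g-2}.
\end{equation}

The monomials $z_iz_j$, $(i,j)\in\Delta(\mu)$, are $g-2-a$ linearly independent functions on $\CC^h$. So there are points $z^{(a+1)},\dots,z^{(g-2)}\in\CC^h$ at which their evaluation matrix is invertible. Choose $w_1,\dots,w_h\in H^0(L)$ with
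\[
\big(w_1(x_r),\dots,w_h(x_r)\big)=
\begin{cases}
0, & r\leq a,\\
z^{(r)}, & r>a.
\end{cases}
\]
Under \eqref{eq:quotient}, the products $w_iw_j$, $(i,j)\in\Delta(\mu)$, span the subspace where the first $a$ coordinates vanish, while $N$ surjects onto these $a$ coordinates. This proves \eqref{eq:span}.

Finally, \eqref{eq:span} is a Zariski open condition on $(w_1,\dots,w_h)\in H^0(L)^h$. We have shown that it is non-empty, so it holds for some basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
We have $\dim Y=3g-3-a=(2g-1)+|\mu|$, so the integrand has top degree. Take a smooth point of $Y$, with curve $C$ and conormal space $N\subset H^0(K_C^2)$. For unitary bases $v$ of $H^0(K_C)$ and $w$ of $H^0(L)$, let
\[
e(v,w)\in\textstyle\bigwedge^{\dim Y}\big(H^0(K_C^2)/N\big)
\]
be the image of $e_{(g,g-1)}(v)\wedge e_\mu(w)$ under the multiplication maps. By \eqref{eq:omega}, the integrand at this point is a positive multiple of
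\[
(\sqrt{-1})^{(\dim Y)^2}\iint e(v,w)\wedge\overline{e(v,w)}\,dv\,dw .
\]
It is thus non-negative everywhere, and positive wherever $e(v,w)\neq0$ for some $v$ and $w$. By continuity, it is sufficient to find one such point.

The factors of $e_{(g,g-1)}(v)$ span $\Pi\cdot H^0(K_C)$ with $\Pi=\langle v_1,v_2\rangle$. Therefore $e(v,w)\neq0$ if and only if \eqref{eq:span} holds. By Remark~\ref{rem:flag}, we may use arbitrary bases. If the general curve of $Y$ is not hyperelliptic, we conclude by Lemma~\ref{lem:interpolation}.

Otherwise, $Y$ lies in the hyperelliptic locus, which has dimension $2g-1\leq\dim Y$. Then $Y$ is a component of this locus, $a=g-2$, and $\mu$ is empty. Write $C$ as $y^2=p(x)$. The space $N$ is the anti-invariant part of $H^0(K_C^2)$ for the hyperelliptic involution, and $H^0(K_C^2)/N$ has the basis $x^k(dx/y)^2$, $0\leq k\leq2g-2$. Hence \eqref{eq:span} holds for $\Pi=\langle dx/y,\ x^{g-1}dx/y\rangle$.
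\end{proof}

\section{Cycles of small codimension in $\A_h$}\label{sec:cycles}

In the previous section, we showed that Schubert forms are positive against Faber's class. We now show that they are sufficient to represent all subvarieties of small codimension in $A=\A_h[\ell]$, $\ell\geq3$.

\begin{Lemma}\label{lem:invariant}
Let $X\subset A$ be a subvariety of codimension $c\leq h-2$. Then its class $[X]\in H^{2c}(A,\CC)$ is represented by an invariant form.
\end{Lemma}

We deduce this lemma from the classification of Vogan and Zuckerman in Appendix~\ref{app}.

\begin{Proposition}\label{prop:class}
Let $X\subset A$ be a subvariety of codimension $c\leq h-2$. Then
\begin{equation}\label{eq:class}
[X]=\sum_{\mu\in\mathcal{S}_h,\ |\mu|=c}n_\mu(X)\,[\omega_\mu],
\qquad\text{where}\qquad
n_\mu(X)=\frac{\int_X\omega_{\mu^\vee}}{\int_A\omega_\delta}.
\end{equation}
The numbers $n_\mu(X)$ are non-negative and not all zero.
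\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:invariant} and Proposition~\ref{prop:schubert}$(i)$, we have $[X]=\sum_\mu n_\mu[\omega_\mu]$ for some $n_\mu\in\CC$. Let $\overline{A}$ be a smooth projective toroidal compactification with simple normal crossing boundary, and let $\overline{X}$ be the closure of $X$. Then the class
\[
\beta\coloneqq[\overline{X}]-\sum_\mu n_\mu Q_\mu(\F)
\]
restricts to zero on $A$.

The class $c_h(\F)$ restricts to zero on every boundary component, cf.\ \cite{CMOP}. Indeed, over such a component the universal semi-abelian scheme contains a torus of positive rank \cite[Proposition I.2.9]{FC}. So $\F$ has there a non-zero quotient bundle that becomes trivial on a finite \'etale cover.

Fix $\mu$ with $|\mu|=c$. As $c<h$, the partition $\mu^\vee$ has the part $h$, and $Q_{\mu^\vee}$ is divisible by $c_h$. Lemma~\ref{lem:deligne} gives $\beta\cdot Q_{\mu^\vee}(\F)=0$. By Propositions~\ref{prop:kollar} and~\ref{prop:schubert}$(iii)$, this means that
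\[
\int_X\omega_{\mu^\vee}=n_\mu\int_A\omega_\delta .
\]
The form $\omega_\delta$ is a volume form, so this proves \eqref{eq:class}. The left-hand side is non-negative by \eqref{eq:omega}.

Finally, $\omega_{(1)}$ is a K\"ahler form, so $\int_X\omega_{(1)}^{\dim X}>0$. This power of $\omega_{(1)}$ is a linear combination of the forms $\omega_{\mu^\vee}$ with $|\mu|=c$. Hence at least one $n_\mu$ is non-zero.
\end{proof}

\section{The intersection formula and its consequences}\label{sec:formula}

\subsection{The formula}

Let $f\colon M\to A$ be a period map. Choose a smooth projective compactification $\overline{M}$ of $M$ with simple normal crossing boundary. As $\ell\geq3$, the local monodromies are unipotent, so the universal curve has stable reduction at the generic points of the boundary. By \cite{dJO}, the map $M\to\M_g$ extends to $\overline{M}\to\Mbar_g$. The pullback of $\E$ is the canonical extension of the Hodge bundle of $M$.

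Since $M\to\M_g$ is finite, every boundary component of $\overline{M}$ maps to the boundary of $\Mbar_g$. After an alteration of the component, this map factors through a gluing map. Pullback by an alteration is injective on rational cohomology, so $\lambda_g\lambda_{g-1}$ restricts to zero on every boundary component of $\overline{M}$.

Denote by $\F_M$ the canonical extension of $f^*\F$ to $\overline{M}$. For the Torelli map, $\F_M=\E$.

\begin{Theorem}\label{thm:formula}
Let $Y\subset M$ and $X\subset A$ be subvarieties of codimensions $a$ and $c$. Assume that $c\leq h-2$ and that $j\coloneqq g-2-a-c\geq0$. Then $[Y]\cdot f^*[X]$ is the restriction of a class $\xi\in H^{2(a+c)}(\overline{M},\CC)$, and for any such class
\begin{equation}\label{eq:formula}
\int_{\overline{M}}\xi\cdot\lambda_g\lambda_{g-1}\cdot c_1(\F_M)^j
=\sum_{|\mu|=c}n_\mu(X)\int_Y\Phi\wedge f^*\big(\omega_\mu\wedge\omega_{(1)}^j\big)\ >\ 0 .
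\end{equation}
In particular, $[Y]\cdot f^*[X]\neq0$ in $H^*(M,\QQ)$, and $f(Y)\cap X\neq\varnothing$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:class}, one possible choice is
\[
\xi=[\overline{Y}]\cdot\sum_{|\mu|=c}n_\mu(X)\,Q_\mu(\F_M).
\]
By Lemma~\ref{lem:deligne}, the left-hand side of \eqref{eq:formula} is the same for all choices. For this one, the equality follows from Proposition~\ref{prop:kollar}, applied to a resolution of $\overline{Y}$.

We have $c+j=g-2-a\leq h\leq|\delta|$. By Proposition~\ref{prop:schubert}$(iv)$, each form $\omega_\mu\wedge\omega_{(1)}^j$ is therefore a non-zero combination of Schubert forms with non-negative coefficients. So each integral over $Y$ in \eqref{eq:formula} is positive by Proposition~\ref{prop:positive}. The numbers $n_\mu(X)$ are non-negative and not all zero, which proves the inequality.

If $[Y]\cdot f^*[X]$ were zero, we could take $\xi=0$, contradicting \eqref{eq:formula}. The two factors come from the cohomology with supports in $Y$ and in $f^{-1}(X)$, respectively. Their product comes from the cohomology with supports in $Y\cap f^{-1}(X)$, so this set is not empty.
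\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prym}]
Pass to finite covers on which the Torelli or Prym map lifts to a period map $f\colon M\to A$ in the sense of Section~\ref{sec:positivity}; in Theorem~\ref{thm:main}, replace $\ell$ by $3\ell$. Let $Y'$ and $X'$ be irreducible components of the preimages of $Y$ and $X$. They have the same codimensions as $Y$ and $X$. The condition $c\leq h-2$ holds in both theorems. By Theorem~\ref{thm:formula}, some point of $Y'$ maps to $X'$, and its image is a point of $Y$ that maps to $X$.
\end{proof}

\subsection{Sharpness}

The product locus shows that Theorem~\ref{thm:main} fails for the codimensions $(a,c)=(0,g-1)$. It also fails at the other end of the range.

\begin{Example}
Let $\ell=2$ and let $Y$ be a component of the hyperelliptic locus, so that $a=g-2$. The number of sections of each theta characteristic is constant along $Y$, and some even characteristic has none. The corresponding theta constant vanishes nowhere on $J(Y)$. A component $X$ of its zero divisor in $\A_g[2]$ gives a disjoint pair with $(a,c)=(g-2,1)$.
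\end{Example}

\begin{Remark}
The number $g-2$ enters the proof twice, for independent reasons. On $\M_g$, it is the degree of the divisor $D$ in Lemma~\ref{lem:interpolation}. On $\A_g$, it is the last codimension before non-trivial representations of $\Sp_{2g}(\RR)$ can contribute classes of type $(c,c)$.
\end{Remark}

\subsection{Hodge integrals and two subvarieties of $\M_g$}

Propositions~\ref{prop:kollar}, \ref{prop:positive} and~\ref{prop:schubert}$(iv)$ with $Y=M$ give the following positivity of Hodge integrals.

\begin{Corollary}
For $h=g$ and every strict partition $\mu$ with $|\mu|\leq g-2$, we have
\[
\int_{\Mbar_g}\lambda_g\lambda_{g-1}\,Q_\mu(\lambda_1,\dots,\lambda_g)\,\lambda_1^{g-2-|\mu|}>0 .
\]
\end{Corollary}

For $g\geq3$ and $\mu=(g-2)$, this is the inequality $\int_{\Mbar_g}\lambda_g\lambda_{g-1}\lambda_{g-2}>0$. We thus recover Faber's theorem $R^{g-2}(\M_g)\neq0$ without evaluating any integral.

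\begin{Corollary}\label{cor:two}
Two subvarieties of $\M_g$ of codimensions $a$ and $b$ with $3(a+b)\leq g-1$ intersect.
\end{Corollary}

\begin{proof}
The pullback of either class to $\M_g[3]$ is a positive combination of classes of subvarieties. It is non-zero by \eqref{eq:formula} with $X=A$. In degrees at most $(2g-2)/3$, the ring $H^*(\M_g,\QQ)$ coincides with the polynomial ring on the $\kappa$-classes \cite{MW,Wahl}. Hence the product of the two classes is non-zero.
\end{proof}

Our argument does not reach the full range for two arbitrary subvarieties, since we do not know how to represent one of them by a positive form.

\begin{Question}\label{q:bezout}
Do any two subvarieties of $\M_g$ whose codimensions add up to at most $g-2$ intersect?
\end{Question}

\appendix

\section{Proof of Lemma~\ref{lem:invariant}}\label{app}

Write $A=\Gamma\backslash\mathfrak{H}_h$, $G=\Sp_{2h}(\RR)$, and $K=U(h)$. We use three published results.
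\begin{enumerate}
\item[1)] The $L^2$-cohomology $H^k_{(2)}(A)$ has a Hodge decomposition. The natural map $H^k_{(2)}(A)\to H^k(A,\CC)$ respects Hodge types, and its image is the lowest weight part $W_kH^k(A,\CC)$ \cite[Section 5]{HZ}.
\item[2)] The space $H^k_{(2)}(A)$ is the direct sum of the groups $H^k(\mathfrak{g},K;\pi)$ over the irreducible summands $\pi$ of the discrete spectrum of $L^2(\Gamma\backslash G)$, compatibly with Hodge types \cite{BC}. The constant functions contribute exactly the invariant forms.
\item[3)] An irreducible unitary representation $\pi$ with $H^*(\mathfrak{g},K;\pi)\neq0$ is a module $A_{\mathfrak{q}}$, where the $\theta$-stable parabolic subalgebra $\mathfrak{q}$ is defined by a real vector $t=(t_1\geq\dots\geq t_h)$. Its cohomology has only the Hodge types $(R^++s,R^-+s)$, $s\geq0$, where
\[
R^{\pm}=\#\{(i,j) : 1\leq i\leq j\leq h,\ \pm(t_i+t_j)>0\}.
\]
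For $t=0$ the representation is trivial \cite[Sections 5 and 6]{VZ}.
\end{enumerate}

We claim that $\max(R^+,R^-)\geq h-1$ for $t\neq0$. Let $m=\max_i|t_i|>0$, and let $p$ and $q$ be the numbers of entries equal to $m$ and to $-m$. Replacing $t$ by $(-t_h,\dots,-t_1)$ exchanges $p$ with $q$ and $R^+$ with $R^-$, so we may assume that $p\geq q$. Then $p\geq1$. The sum $t_i+t_j$ is positive for the pairs $(1,j)$ with $1\leq j\leq h-q$, and for the pairs $(i,i)$ with $2\leq i\leq p$. Hence
\[
R^+\geq(h-q)+(p-1)\geq h-1,
\]
as claimed. By 2) and 3), every $L^2$-class of type $(c,c)$ with $c\leq h-2$ is therefore the class of an invariant form.

The class $[X]$ extends to an algebraic class on a smooth projective compactification of $A$. So it lies in $W_{2c}H^{2c}(A,\CC)$ and has type $(c,c)$. By 1), it is the image of an $L^2$-class of type $(c,c)$, and the lemma follows. \qed

\end{document}
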